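# Global well-posedness of the 2D Boussinesq equations with vertical dissipation at half a horizontal derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Wu proved global well-posedness of the two-dimensional Boussinesq equations with vertical dissipation for $H^2$ data. Li and Titi lowered the hypothesis to one horizontal derivative in $L^2$. We prove global well-posedness for large data with $s>1/2$ horizontal derivatives, and with $s=1/2$ if the data are bounded. We also construct global solutions for all bounded finite-energy data. The main tool is an $L^2_tL^\infty$ bound on the vertical velocity that involves no derivative of the data. The results hold on the plane and on the torus, and allow a force. For the forced problem on the torus, uniqueness fails for every $s<1/2$.

## 1. Introduction

Let $\Omega=\mathbb R^2$ or $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. We consider

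$$
\begin{aligned}
&U_t+U\cdot\nabla U+\nabla p=\nu U_{yy}+\theta e_2+f,\qquad \operatorname{div}U=0,\\
&\theta_t+U\cdot\nabla\theta=\kappa\theta_{yy},
\end{aligned}\tag{1}
$$

with $U=(u,v)$. We write $Z=(u,v,\theta)$, and $Z_0$ for the initial datum. Define

$$
\|g\|_{a,b}=\|g\|_{H^{a,b}}=\|\langle\xi\rangle^a\langle\eta\rangle^b\hat g(\xi,\eta)\|_{L^2},\qquad
X^s=L^\infty(0,T;H^{s,0})\cap L^2(0,T;H^{s,1}).
$$

Thus $X^0$ is the energy class. A *solution* is a weakly continuous $Z\in X^0$ that satisfies (1) in distributions, with the nonlinear terms in divergence form and the pressure eliminated by the Leray projection. A solution is *smooth* if $Z,f\in C([0,T];H^m)$ for all $m$.

### Previous results

The following results concern $\Omega=\mathbb R^2$, $f=0$ and $\nu,\kappa>0$.

- Cao and Wu [3], building on [1], proved global well-posedness for $Z_0\in H^2$. They remarked that a direct bound on $\int\|v\|_{L^\infty}^2dt$ did not appear plausible. They used instead $\|v\|_{L^r}\lesssim\sqrt{r\log r}$ and a logarithmic Sobolev inequality.
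- Li and Titi [9] extended this to $Z_0\in H^{1,0}$, which they described as the minimal level required for uniqueness. To my knowledge this is the best previous large-data result.
- When $\theta=0$, (1) is the anisotropic Navier–Stokes system. Existence and uniqueness are known under the same hypothesis [10]. Demmel and Wiedemann [5] recently proved the energy equality in $X^0$, and weak–strong uniqueness when one solution lies in $L^2_tH^1$. They note that neither existence nor uniqueness is known for general $L^2$ data.

### New results

**Theorem 1.** *Let $\nu,\kappa,T>0$ and $0\le s<1$. Let $Z_0\in H^{s,0}$ with $\operatorname{div}U_0=0$, and let $f\in L^\infty(0,T;H^{s,0}\cap L^\infty)$. If $s\le 1/2$, assume also that $Z_0\in L^\infty$.*

*(a) There is a solution*
$$Z\in C([0,T];H^{s,0})\cap L^2(0,T;H^{s,1})\quad\text{with}\quad v,\theta\in L^2(0,T;L^\infty).$$

*(b) If $s\ge1/2$, it is the only solution in $X^{1/2}$. The map $Z_0\mapsto Z$ is continuous from $H^{s,0}$ to $C([0,T];H^{s,0})$, where for $s=1/2$ the data range over a bounded subset of $L^\infty$.*

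There is no smallness condition, and $T$ is arbitrary. The case $s=0$ gives existence for all data in $L^2\cap L^\infty$. This includes temperature patches of arbitrary shape and finite area, and finite-energy vortex sheets with bounded velocity. It also answers the existence question in [5] for bounded data.

The main step is the following estimate, which holds even for $\kappa=0$.

**Theorem 2.** *Let $\nu>0$ and $\kappa\ge0$. Every smooth solution on $[0,T]$ satisfies*
$$\int_0^T\|v(t)\|_{L^\infty}^2\,dt\le C,$$
*where $C$ depends only on $\nu$ and on upper bounds for $T$, $\|Z_0\|_{L^2\cap L^\infty}$ and $\|f\|_{L^\infty_t(L^2\cap L^\infty)}$.*

The exponent $1/2$ in Theorem 1(b) cannot be lowered.

**Theorem 3.** *Let $\Omega=\mathbb T^2$ and $\nu,\kappa,T>0$. There are a force $f$ and two distinct solutions $(U^\pm,0)$ of (1) with $Z_0=0$ such that, for every $0<s<1/2$,*
$$f\in C([0,T];C^s\cap H^{s,0}),\qquad U^\pm\in C([0,T];C^s\cap H^{s,1}).$$

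Theorem 3 uses both the force and the periodicity. I do not decide uniqueness below $1/2$ when $f=0$ or $\Omega=\mathbb R^2$.

### Method and credit

For Theorem 2, a Cole–Hopf transformation makes $v$ a subsolution of a linear equation that no longer contains the rough drift $v\partial_y$. That equation involves only $u$ and $p$, and both have a horizontal derivative in $L^2_{t,x,y}$.

The $L^4$ and pressure estimates in Lemma 7 come from [1, 3]. Local existence for $s>1/2$ has a three-dimensional counterpart in [4]. Weighted differences were used to propagate compactness in [2]. Section 6 is a two-dimensional version of Iftimie's $H^{-1/2}$ uniqueness argument [8], which Paicu [12] extended to the endpoint and Dreyfuss and Houamed [7] to a 3D Boussinesq system. Theorem 3 uses Golovkin's reduction of forced non-uniqueness to a linear problem; see [6].

## 2. Preliminaries

We write $\|\cdot\|$ and $\|\cdot\|_q$ for the norms of $L^2(\Omega)$ and $L^q(\Omega)$. For a Hilbert-valued function on the line or circle,

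$$
\|g\|_{L^q}\le C\|g\|_{L^2}^{\frac12+\frac1q}\|g\|_{H^1}^{\frac12-\frac1q},\qquad 2\le q\le\infty. \tag{2}
$$

In particular $\|g\|_\infty^2\le C_\sigma\|g\|_{\sigma,0}\|g\|_{\sigma,1}$ for $\sigma>1/2$. Put
$$Q(g)=\|g\|^{1/2}\|g\|_{0,1}^{1/2}.$$

**Lemma 4.** *Let $g_1,g_2,U,\nabla p\in H^\infty$ and $\operatorname{div}U=0$. Then*

$$
\|g_1g_2\|\le CQ(g_1)\|g_2\|_{L^2_yL^\infty_x},\qquad \|u\|_{L^2_yL^\infty_x}\le CQ(U), \tag{3}
$$

$$
\Big|\int p_y\,g_1g_2\Big|\le C\|\nabla p\|\,Q(g_1)Q(g_2). \tag{4}
$$

*Proof.* For (3), use $|g_1g_2|\le\sup_y|g_1|\cdot\sup_x|g_2|$, inequality (2), and $u_x=-v_y$.

For (4), let a tilde denote the Fourier transform in $y$. Since $\partial_x\widetilde{p_y}=i\eta\widetilde{p_x}$,
$$\sup_x|\eta|^{-1}|\widetilde{p_y}|^2\le C\int\big(|\widetilde{p_x}|^2+|\widetilde{p_y}|^2\big)\,dx.$$
On the torus this uses that $\widetilde{p_y}=0$ unless $|\eta|\ge1$. Hence $\sup_x\|p_y(x,\cdot)\|_{\dot H^{-1/2}}\le C\|\nabla p\|$. For fixed $x$,
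$$
\|g_1g_2\|_{\dot H^{1/2}_y}\le C\big(\|g_1\|_{L^\infty_y}\|g_2\|_{\dot H^{1/2}_y}+\|g_2\|_{L^\infty_y}\|g_1\|_{\dot H^{1/2}_y}\big)\le C\prod_{j=1}^2\|g_j\|_{L^2_y}^{1/2}\|g_j\|_{H^1_y}^{1/2}.
$$
Duality in $y$ and Hölder's inequality in $x$ give (4). ∎

## 3. The horizontal modulus of continuity

For $h\in\mathbb R$ let $g^h(x,y)=g(x+h,y)$ and $\delta g=g^h-g$. Given a kernel $K$, set
$$\langle g_1,g_2\rangle_K=\int_{\mathbb R}K(h)\int_\Omega\delta g_1\cdot\delta g_2\;dx\,dy\,dh,\qquad [g]^2=\langle g,g\rangle_K.$$
We use two families of kernels:
$$K_\ell(h)=\ell^{-1}(1+h^2/\ell^2)^{-2}\quad(\ell>0),\qquad K^\sigma(h)=\min(|h|^{-1-2\sigma},h^{-4})\quad(0<\sigma<1).$$
All of them satisfy $|hK'|\le4K$ and $\int h^2K<\infty$. By Plancherel's theorem, $\|g\|+[g]\simeq\|g\|_{\sigma,0}$ for $K=K^\sigma$. For $K=K_\ell$ we have, uniformly in $\ell$,
$$[g]\simeq|g|_\ell:=\|\min(1,\ell|\xi|)\hat g\|_{L^2}.$$

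**Lemma 5.** *If $U,g\in H^\infty$ and $\operatorname{div}U=0$, then $|\langle ug_x,g\rangle_K|\le6\|v\|_\infty[g][g_y]$.*

*Proof.* We have $\delta(ug_x)=u\,\partial_x\delta g+\delta u\,\partial_h\delta g$. Integrate by parts in $x$ and $h$. There are no boundary terms, since $|h|^3K\to0$ at $0$ and $K\to0$ at infinity. Using $u_x=-v_y$, we get
$$
\langle ug_x,g\rangle_K=-\frac12\iint(\delta g)^2\big(Ku_x+Ku_x^h+K'\delta u\big)=\frac12\iint(\delta g)^2\,\partial_y\Gamma,
$$
where $\Gamma=Kv+Kv^h+K'\int_0^hv^r\,dr$. Since $|\Gamma|\le6K\|v\|_\infty$, an integration by parts in $y$ finishes the proof. ∎

**Proposition 6.** *Let $\nu,\kappa>0$. For each of these kernels, smooth solutions satisfy*

$$
\frac d{dt}[Z]^2+c[Z_y]^2\le C\big(1+\|v\|_\infty^2+\|\theta\|_\infty^2+\|u_y\|^2\big)[Z]^2+[f]^2, \tag{5}
$$

*where $c,C>0$ depend only on $\nu$ and $\kappa$.*

*Proof.* Pair (1) with $Z$ in $\langle\cdot,\cdot\rangle_K$. The pressure drops out because $\operatorname{div}\delta U=0$. Buoyancy and force contribute at most $[Z]^2+[f][Z]$.

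Let $g$ be a component of $Z$. Lemma 5 handles $ug_x$. Next write
$$\delta(vg_y)=v^h\delta g_y+g_y\,\delta v.$$
The first term contributes at most $\|v\|_\infty[g_y][g]$.

For the second term, suppose first that $g$ is $v$ or $\theta$. Integration by parts in $y$ gives
$$\Big|\iint Kg_y\,\delta v\,\delta g\Big|\le\|g\|_\infty\big([v_y][g]+[v][g_y]\big).$$
If $g=u$, apply (3) to $\delta U$:
$$\Big|\iint Ku_y\,\delta v\,\delta u\Big|\le C\|u_y\|\int KQ(\delta U)^2dh\le C\|u_y\|\,[U]\big([U]+[U_y]\big).$$
Young's inequality gives (5). ∎

## 4. Proof of Theorem 2

Constants in this section depend only on the quantities listed in Theorem 2. The energy estimate bounds $U$ in $X^0$. The $L^2$ and $L^\infty$ norms of $\theta$ do not increase, so $F=\theta e_2+f$ is bounded in $L^\infty_t(L^2\cap L^\infty)$.

**Lemma 7.** *We have $\int_0^T\|\nabla p\|^2dt\le C$ and*

$$
\|\delta p\|_{7/3}\le C\big(|h|^{4/7}+|h|\big)\big(1+\|\nabla p\|\big)^{4/7}. \tag{6}
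$$

*Proof.* Incompressibility gives $\operatorname{div}(U\cdot\nabla U)=2\operatorname{div}(vU_y)$. Hence $\|\nabla p\|\le2\|vU_y\|+\|F\|$.

Put $\rho=|U|^2$ and $J=\int\rho|U_y|^2$, so that $\|\nabla p\|^2+\|\rho_y\|^2\le C(1+J)$. Multiply the momentum equation by $\rho U$. Using (3) for $p_x$ and (4) for $p_y$, we obtain
$$
\frac14\frac d{dt}\|\rho\|^2+\nu J\le C\|\nabla p\|Q(U)Q(\rho)+C\|\rho\|
\le\frac\nu2J+C\big(1+Q(U)^4\big)\big(1+\|\rho\|^2\big).
$$
Since $\int_0^TQ(U)^4dt\le C$, Gronwall's inequality gives

$$
\sup_t\|U\|_4+\int_0^T\big(\|\nabla p\|^2+\|v^2\|_{0,1}^2\big)dt\le C. \tag{7}
$$

Next put $g=(u^3,v^3)$, and multiply the two momentum equations by $u^5$ and $v^5$. Note that
$$\|u^2\|_{L^2_yL^\infty_x}^2\le C\int|u|^3(|u|+|u_x|)\le C\|g\|\,\|U\|_{0,1}.$$
Apply (3) to $u^3\cdot u^2$ and (4) to $v^3\cdot v^2$. This gives
$$
\begin{aligned}
\frac16\frac d{dt}\|g\|^2+\frac{5\nu}9\|g_y\|^2
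&\le C\|\nabla p\|(1+\|g\|)\|g\|_{0,1}^{1/2}\big(\|U\|_{0,1}+\|v^2\|_{0,1}\big)^{1/2}+C(1+\|g\|^2)\\
&\le\frac\nu2\|g_y\|^2+C(1+\|\nabla p\|^2)(1+\|g\|^2)+C\big(\|U\|_{0,1}^2+\|v^2\|_{0,1}^2\big).
\end{aligned}
$$
By (7) and Gronwall's inequality, $\sup_t\|U\|_6\le C$.

Finally write $p=p_0+p_1$, with $p_0=(-\Delta)^{-1}\partial_i\partial_j(U_iU_j)$ and $\nabla p_1=\nabla\Delta^{-1}\operatorname{div}F$. The Calderón–Zygmund theorem gives $\|p_0\|_3+\|\nabla p_1\|+\|\nabla p_1\|_{7/3}\le C$. Therefore $\|\delta p_1\|_{7/3}\le C|h|$, and
$$\|\delta p_0\|_{7/3}\le\|\delta p_0\|^{4/7}\|\delta p_0\|_3^{3/7}\le C|h|^{4/7}(1+\|\nabla p\|)^{4/7}.\qquad∎$$

Set
$$A(t)=\int_0^t\|v\|_\infty^2\,d\tau,\qquad m(t)=\|v_0\|_\infty+\int_0^t\|F\|_\infty\,d\tau\le C.$$

### Step 1. A linear majorant

For real $\gamma$ with $|\gamma|\ge1$, let $\phi=\phi_\gamma$ solve

$$
\phi_t+u\phi_x-\nu\phi_{yy}=-\gamma p_y(1+\phi),\qquad\phi(0)=0. \tag{8}
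$$

Since $u,p_y\in C_tH^\infty$, the usual linear energy estimates give a solution $\phi\in C_tH^\infty$.

Let $\Psi=\exp\big(\gamma v-|\gamma|m-A/(4\nu)\big)$. The equation for $v$ gives
$$
\Psi_t+u\Psi_x-\nu\Psi_{yy}
=\Psi\Big(-\gamma p_y+\gamma F_2-|\gamma|m'-\gamma vv_y-\nu\gamma^2v_y^2-\frac{A'}{4\nu}\Big)\le-\gamma p_y\Psi,
$$
because $-\gamma vv_y-\nu\gamma^2v_y^2\le v^2/(4\nu)$. Also $\Psi(0)\le1$. All functions and coefficients here are bounded, so the weak maximum principle gives $\Psi\le1+\phi$. That is,

$$
e^{\gamma v}\le(1+\phi_\gamma)\exp\big(|\gamma|m+A/(4\nu)\big). \tag{9}
$$

### Step 2. Estimate of the majorant

Take $\sigma=11/20$, so that $1/2<\sigma<4/7$. Let $K=K^\sigma$ and $\varepsilon=|\gamma|^{-7}$. Define a Hilbert norm and two energies by
$$\|g\|_*^2=\|g\|^2+\varepsilon^2[g]^2,\qquad E=\|\phi\|_*^2,\qquad D=E+\|\phi_y\|_*^2.$$
Since $3/7\le6\sigma/7$, interpolation gives

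$$
\|g\|_{\sigma,0}\le C\varepsilon^{-1}\|g\|_*,\qquad \|g\|_{3/7,0}\le C\varepsilon^{-6/7}\|g\|_*. \tag{10}
$$

Pair (8) with $\phi$ in $\langle\cdot,\cdot\rangle_*$. There are three terms to estimate.

*Transport.* We have $\int u\phi_x\phi=-\int v\phi\phi_y$. Together with Lemma 5, this gives
$$|\langle u\phi_x,\phi\rangle_*|\le C\|v\|_\infty\sqrt{ED}.$$

*Source.* Since $\int h^2K<\infty$, we have $[p]\le C\|\nabla p\|$. Thus
$$|\gamma\langle p_y,\phi\rangle_*|\le|\gamma|\big(\|p_y\|\|\phi\|+\varepsilon^2[p][\phi_y]\big)\le C|\gamma|\|\nabla p\|\sqrt D.$$

*Potential.* Write $\delta(p_y\phi)=p_y^h\,\delta\phi+\phi\,\delta p_y$. Apply (4) to $\int p_y\phi^2$ and to $\int p_y^h(\delta\phi)^2$. Integrate the remaining term by parts in $y$. This gives
$$
|\gamma\langle p_y\phi,\phi\rangle_*|\le C|\gamma|\|\nabla p\|\sqrt{ED}+R,\qquad
R=|\gamma|\varepsilon^2\iint K|\delta p|\big(|\phi\,\delta\phi_y|+|\phi_y\,\delta\phi|\big).
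$$
Since $\frac37+\frac1{14}+\frac12=1$, Hölder's inequality yields
$$
R\le|\gamma|\varepsilon^2\int K\|\delta p\|_{7/3}\Big(\|\phi\|_{14}\|\delta\phi_y\|+\|\phi_y\|_{L^2_yL^{14}_x}\|\delta\phi\|_{L^{14}_yL^2_x}\Big)dh.
$$
By (2), (10) and the one-dimensional embedding $H^{3/7}\subset L^{14}$,
$$
\|\phi\|_{14}\le C\varepsilon^{-6/7}E^{2/7}D^{3/14},\qquad
\|\phi_y\|_{L^2_yL^{14}_x}\le C\varepsilon^{-6/7}D^{1/2},
$$
$$
\|\delta\phi\|_{L^{14}_yL^2_x}\le C\|\delta\phi\|^{4/7}\|\delta\phi\|_{0,1}^{3/7}.
$$
Put $P^2=\int K\|\delta p\|_{7/3}^2\,dh$. Hölder's inequality in $h$ now gives
$$R\le C|\gamma|\varepsilon^{1/7}PE^{2/7}D^{5/7}=CPE^{2/7}D^{5/7}\le\frac\nu8D+CP^{7/2}E.$$
By (6) and $\sigma<4/7$, we have $P^{7/2}\le C(1+\|\nabla p\|^2)$.

Collecting the three terms and using Young's inequality, we get
$$E'+\nu D\le C\Big(\|v\|_\infty^2+\gamma^2(1+\|\nabla p\|^2)\Big)(1+E).$$
Lemma 7 and Gronwall's inequality give $\int_0^tD\,d\tau\le e^{C(\gamma^2+A(t))}$. By (10), $\|\phi\|_\infty^2\le C\|\phi\|_{\sigma,1}^2\le C\gamma^{14}D$. Hence

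$$
\int_0^t\|1+\phi_\gamma\|_\infty^2\,d\tau\le e^{C(\gamma^2+A(t))}. \tag{11}
$$

### Step 3. Closing the estimate

Apply (9) and (11) to both $\gamma$ and $-\gamma$. We obtain a constant $C_0$ such that
$$\int_0^te^{2\gamma\|v(\tau)\|_\infty}d\tau\le e^{C_0(\gamma^2+A(t))}\qquad\text{for all }\gamma\ge1,\ t\le T.$$
Fix $t$ and choose $\gamma^2=1+A(t)$. The right side is then at most $e^{2C_0\gamma^2}$. Since $r_+^2\le e^{2\gamma r}$ for all real $r$,
$$\int_0^t\big(\|v\|_\infty-C_0\gamma\big)_+^2\,d\tau\le1.$$
Consequently, for $0\le t'<t$,
$$A(t)-A(t')\le2C_0^2\big(1+A(t)\big)(t-t')+2.$$
If $t-t'\le(2C_0)^{-2}$, this gives $A(t)\le2A(t')+5$. Finitely many iterations bound $A(T)$. ∎

## 5. Existence: proof of Theorem 1(a)

For a smooth solution put
$$B=\int_0^T\big(1+\|v\|_\infty^2+\|\theta\|_\infty^2+\|u_y\|^2\big)dt.$$
Proposition 6 with $K=K_\ell$ gives, for every $\ell>0$,

$$
\sup_t|Z|_\ell^2+\int_0^T|Z_y|_\ell^2\,dt\le Ce^{CB}\mu(\ell),\qquad \mu(\ell):=|Z_0|_\ell^2+\int_0^T|f|_\ell^2\,dt. \tag{12}
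$$

### Step 1. Smooth data give global smooth solutions

The energy method for the Euler equations [11, Chapter 3] applies to (1), since the dissipative terms have a good sign. It gives a local smooth solution satisfying
$$\frac d{dt}\|Z\|_{H^m}\le C_m(1+\|\nabla Z\|_\infty)\|Z\|_{H^m}+\|f\|_{H^m}.$$
It therefore suffices to bound $\nabla Z$ in $L^1_tL^\infty$, uniformly over intervals of existence contained in $[0,T]$.

The energy estimate bounds $Z$ in $X^0$, and Theorem 2 bounds $B$. Dividing (12) by $\ell^2$ and letting $\ell\to0$ bounds $Z$ in $X^1$. Next,
$$\partial_x^2(U\cdot\nabla Z)-U\cdot\nabla Z_{xx}=-v_{xy}Z_x-2v_yZ_{xx}+v_{xx}Z_y+2v_xZ_{xy}.$$
The right side has $L^2$ norm at most
$$C\|Z_y\|_{L^2_yH^1_x}\|Z\|_{L^\infty_yH^2_x}\le C\|Z\|_{1,1}\|Z\|_{2,1}.$$
Since $\|Z\|_{1,1}$ is bounded in $L^2_t$, the energy estimate for $Z_{xx}$ bounds $Z$ in $X^2$. In particular $Z_x$ is bounded in $L^2_tL^\infty$.

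The vorticity $\omega=v_x-u_y$ solves
$$\omega_t+U\cdot\nabla\omega-\nu\omega_{yy}=\theta_x+\operatorname{curl}f,$$
so it is bounded by the maximum principle. Since $u_y=v_x-\omega$ and $v_y=-u_x$, this bounds $\nabla U$ in $L^1_tL^\infty$. The maximum principle and Gronwall's inequality then bound $\nabla\theta$.

### Step 2. Uniform bounds for rough data

Mollify $Z_0$ in space. Extend $f$ by zero and mollify it in space and time. With nonnegative mollifiers, this increases neither $\mu(\ell)$ nor any norm in the hypotheses. Let $Z^n$ be the resulting smooth solutions. They are bounded in $X^0$. We claim that $B$ is bounded uniformly in $n$.

If $Z_0\in L^\infty$, this follows from Theorem 2.

Otherwise $s>1/2$. Take $K=K^s$ and set
$$E=1+\|Z^n\|^2+[Z^n]^2,\qquad D=E+\|Z^n_y\|^2+[Z^n_y]^2.$$
Then $\|Z^n\|_\infty^2\le C\sqrt{ED}$. So (5) and the energy estimate give
$$E'+cD\le C(1+\|u^n_y\|^2)E+CE^3.$$
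The linear term is removed by an integrating factor that is bounded above and below uniformly in $n$. Hence there is $T_0\in(0,T]$, independent of $n$, with
$$\sup_{[0,T_0]}E+\int_0^{T_0}D\,dt\le C.$$
Thus $\int_0^{T_0}\|Z^n\|_\infty^2dt\le C$, and $\|Z^n(t_n)\|_\infty\le C$ for some $t_n\in(0,T_0)$. Theorem 2, applied from time $t_n$, proves the claim.

So (12) holds for $Z^n$ with right side $C\mu(\ell)$, independent of $n$.

### Step 3. Passage to the limit

For $N\ge1$, let $S_N$ be the Fourier projection onto $|\xi|\le N$. By Plancherel's theorem, $\|(1-S_N)g\|\le|g|_{1/N}$, and for $0<s<1$,

$$
\|(1-S_N)g\|_{s,0}^2\le C\int_0^{1/N}|g|_\ell^2\,\frac{d\ell}{\ell^{1+2s}}\le C'\|g\|_{s,0}^2. \tag{13}
$$

By dominated convergence, $\mu(\ell)\to0$ as $\ell\to0$. If $s>0$, also $\int_0^1\mu(\ell)\ell^{-1-2s}d\ell<\infty$. In both cases (12) gives

$$
\sup_n\|(1-S_N)Z^n\|_{X^s}\longrightarrow0\qquad(N\to\infty). \tag{14}
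$$

In particular $Z^n$ is bounded in $X^s$.

By (2), $\|U^n\otimes Z^n\|_{L^2_yL^1_x}\le C\|Z^n\|_{0,1}\|Z^n\|$. Since $L^1_x\subset H^{-1}_x$, the equation bounds $\partial_tZ^n$ in $L^2_tH^{-2,-1}$. For fixed $N$, the sequence $S_NZ^n$ is therefore bounded in $L^2_tH^1\cap H^1_tH^{0,-1}$.

The Aubin–Lions lemma and (14) give a subsequence that converges strongly in $L^2(0,T;L^2_{\rm loc})$. Its limit $Z$ solves (1) with datum $Z_0$. By lower semicontinuity, $Z$ inherits the bounds (12) and (14), and $v,\theta\in L^2_tL^\infty$.

Finally, $S_NZ\in L^2_tH^{0,1}\cap H^1_tH^{0,-1}\subset C_tL^2$. By (14), $Z\in C([0,T];H^{s,0})$. ∎

## 6. Uniqueness: proof of Theorem 1(b)

For functions of $x$ alone, define
$$\mathcal T(a,b,c)=\int_{\xi_1+\xi_2+\xi_3=0}|\hat a(\xi_1)|\,|\hat b(\xi_2)|\,|\hat c(\xi_3)|,$$
with a sum in the periodic case. For $0<\epsilon\le1/2$ we have

$$
\mathcal T(a,b,c)\le C\epsilon^{-1/2}\|a\|_{H^{1/2}}\|b\|_{H^{-1/2}}\|c\|_{H^{1/2+\epsilon}}. \tag{15}
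$$

Indeed, distinguishing which of $|\xi_1|$ and $|\xi_3|$ is larger gives
$$\langle\xi_2\rangle^{1/2}\le C\langle\xi_1\rangle^{1/2}+C\langle\xi_1\rangle^{-\epsilon}\langle\xi_3\rangle^{1/2+\epsilon}.$$
Then (15) follows from Young's convolution inequality and the Cauchy–Schwarz bounds
$$\|\hat c\|_{L^1}\le C\epsilon^{-1/2}\|c\|_{H^{1/2+\epsilon}},\qquad\|\langle\xi\rangle^{-\epsilon}\hat a\|_{L^1}\le C\epsilon^{-1/2}\|a\|_{H^{1/2}}.$$

Let $Z^1,Z^2\in X^{1/2}$ be solutions with the same force. Put $z=Z^1-Z^2$, $(w_1,w_2)=U^1-U^2$ and $\hat\zeta=\langle\xi\rangle^{-1}\hat z$. Set
$$Y=\|z\|_{-1/2,0}^2,\qquad d=\|z\|_{-1/2,1},\qquad G=1+\|Z^1\|_{1/2,1}+\|Z^2\|_{1/2,1}\in L^2(0,T).$$

By (2) and $H^{1/2}_x\subset L^4_x$, the products $U^i\otimes Z^j$ lie in $L^2_tL^2$. Thus $z_t\in L^2_tH^{-1,-1}$, while $z\in L^2_tH^{0,1}$. By the Lions–Magenes lemma, $Y$ is absolutely continuous and $Y'=2\langle z_t,\zeta\rangle$. The velocity part of $\zeta$ is divergence free, so

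$$
\frac12Y'+cd^2\le CY+\int\Big((v^1z+w_2Z^2)\cdot\zeta_y+w_1Z^2\cdot\zeta_x+u^1z\cdot\zeta_x\Big). \tag{16}
$$

Fix $y$ and write the last term in Fourier variables. Symmetrizing in the two copies of $z$ produces the multiplier
$$\frac12\Big|\frac{\xi_2}{\langle\xi_2\rangle}+\frac{\xi_3}{\langle\xi_3\rangle}\Big|\le\frac{|\xi_2+\xi_3|}{\langle\xi_3\rangle}=\frac{|\xi_1|}{\langle\xi_3\rangle}.$$
Since $u^1_x=-v^1_y$, the $x$-integral in (16) is at most a constant times
$$\mathcal T(v^1,z,\zeta_y)+\mathcal T(Z^2,w_2,\zeta_y)+\mathcal T(Z^2,\zeta_x,w_1)+\mathcal T(v^1_y,z,\zeta).$$
Incompressibility also gives $\|w_1\|_{1/2+\epsilon,0}\le C\|z\|_{-1/2+\epsilon,1}$.

Apply (15) and integrate in $y$. Put the first argument in $L^\infty_y$ in the first three terms, and the third argument in $L^\infty_y$ in the last. The integral in (16) is then at most
$$C\epsilon^{-1/2}G\,Y^{1/2}\|z\|_{-1/2+\epsilon,1}\le C\epsilon^{-1/2}G^{1+\epsilon}Y^{1/2}d^{1-\epsilon}.$$
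Let $\alpha=\epsilon/(1+\epsilon)$. Young's inequality and $Y\le G^2$ give $Y'\le C_1\alpha^{-1}G^2Y^{1-\alpha}$, with $C_1$ independent of $\alpha$. Therefore
$$Y(t)^\alpha\le Y(t_0)^\alpha+C_1\int_{t_0}^tG^2d\tau,\qquad 0<\alpha\le1/3.$$

We conclude as in Yudovich's argument. Divide $[0,T]$ into finitely many intervals on which $C_1\int G^2\le1/4$. Let $t_0$ be the left endpoint of one of them. On that interval,

$$
Y(t)\le Y(t_0)^{1/2}\qquad\text{if }Y(t_0)\le4^{-3}. \tag{17}
$$

To see this, choose $\alpha$ with $Y(t_0)^\alpha=1/4$, or let $\alpha\to0$ if $Y(t_0)=0$. Uniqueness follows.

Now let $Z_0^n\to Z_0$ in $H^{s,0}$, with a uniform $L^\infty$ bound if $s=1/2$. By Section 5, the solutions are bounded in $X^{1/2}$ and satisfy (12) with a uniform constant. The number of intervals above is thus bounded, and (17) gives convergence in $C_tH^{-1/2,0}$. Because the data converge in $H^{s,0}$, (12) and (13) give (14) for this sequence too. Hence the convergence holds in $C_tH^{s,0}$. ∎

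## 7. Non-uniqueness: proof of Theorem 3

### Step 1. Reduction to a linear equation

Let $V(t,x)$ be real and $\psi(t,x)$ complex, and suppose that

$$
(\partial_t+iV)(\psi_{xx}-\psi)=iV_{xx}\psi. \tag{18}
$$

Put $\bar U=(0,V)$, $\chi=\operatorname{Re}(e^{-\nu t+iy}\psi)$ and $W=(-\chi_y,\chi_x)$. The field
$$W_t+\bar U\cdot\nabla W+W\cdot\nabla\bar U-\nu W_{yy}$$
has mean zero. Its curl is $(\partial_t+V\partial_y-\nu\partial_y^2)\Delta\chi-V_{xx}\chi_y$, which vanishes by (18). So the field is a gradient. Since $\bar U\cdot\nabla\bar U=\bar U_{yy}=0$, both

$$
U^\pm=\bar U\pm W\quad\text{solve (1) with}\quad\theta=0,\quad f=(0,V_t)+W\cdot\nabla W. \tag{19}
$$

It remains to choose $V$ so that (18) has a nonzero solution vanishing at $t=0$.

### Step 2. The shear

Fix $b\in C_c^\infty((0,1);\mathbb C)$ that is real on $(0,\frac12)$ and purely imaginary on $(\frac12,1)$, with
$$\int_0^{1/2}b=3,\qquad\int_{1/2}^1b=3i.$$
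Let $k_0\ge1/T$ be a large integer. For $k\ge k_0$, let $I_k=[\frac1{k+1},\frac1k]$, and let $r\in[0,1]$ be the increasing affine coordinate on $I_k$. With $\lambda=2^k$, set
$$V=|I_k|^{-1}\lambda^{-1/2}\big(b(r)e^{i\lambda x}+\overline{b(r)}e^{-i\lambda x}\big)\qquad\text{on }I_k.$$
Set $V=0$ at $t=0$ and for $t\ge1/k_0$. Then $V$ is smooth for $t>0$. For $0<s<1/2$,

$$
\|V\|_{C^s\cap H^s}+\|V_t\|_{C^s\cap H^s}\le Ck^42^{-k(1/2-s)}\qquad\text{on }I_k. \tag{20}
$$

Write $\psi=\sum\psi_ne^{inx}$. On $I_k$, equation (18) reads

$$
\frac{d\psi_n}{dr}=-i\lambda^{-1/2}\Big((1-q_n)\,b\,\psi_{n-\lambda}+(1+q_n)\,\bar b\,\psi_{n+\lambda}\Big),\qquad q_n=\frac{2n\lambda}{n^2+1}. \tag{21}
$$

For each $k$, this is a linear ODE with bounded coefficients in the Banach space $\mathcal B$ with norm $\sum\langle n\rangle^3|\psi_n|$.

### Step 3. Amplification on one interval

Let $\mathcal N(\psi)=\sum_{n\ne1}|n|^3|\psi_n|$. For a small $\epsilon_0\in(0,1)$, let $\mathcal C_k$ be the set of nonzero $\psi\in\mathcal B$ such that
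$$\psi_n=0\ \text{ for }n\notin1+2^{k+1}\mathbb Z,\qquad \mathcal N(\psi)\le\epsilon_08^k|\psi_1|.$$

**Lemma 8.** *There are $\epsilon_0$ and $C$ such that the following holds for all large $k$. If $\psi$ solves (21) and $\psi|_{r=0}\in\mathcal C_k$, then*
$$\psi|_{r=1}\in\mathcal C_{k-1},\qquad|\psi_1(1)|\ge16|\psi_1(0)|,\qquad\sup_r\|\psi(r)\|_{\mathcal B}\le C8^k|\psi_1(0)|.$$

*Proof.* Normalize $\psi_1(0)=1$. The frequencies of $\psi$ stay in $1+\lambda\mathbb Z$. We have
$$q_1=\lambda,\qquad q_{1\pm\lambda}=\pm2+O(\lambda^{-1}),\qquad|q_n|\le3\quad\text{for }n\in(1+\lambda\mathbb Z)\setminus\{1\}.$$
Put $a_\pm=\lambda^{1/2}\psi_{1\pm\lambda}$, $\mathbf a=(\psi_1,a_+,a_-)$ and $\rho=\lambda^{-3}\mathcal N(\psi)$. Initially the frequencies lie in $1+2\lambda\mathbb Z$, so $\mathbf a(0)=(1,0,0)$.

Sum (21) over $n\ne1$ with weight $\lambda^{-3}|n|^3$. Neighbouring weights are comparable, so
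$$\rho(r)\le\epsilon_0+C\lambda^{-1/2}\int_0^r(\rho+|\psi_1|).$$
Since $|\psi_{1\pm2\lambda}|\le\rho$, the equations for $n=1$ and $n=1\pm\lambda$ are

$$
\psi_1'=iba_--i\bar ba_+,\qquad a_+'=ib\psi_1,\qquad a_-'=i\bar b\psi_1, \tag{22}
$$

up to errors bounded by $C(\lambda^{-1}|\mathbf a|+\rho)$. Here and below in this proof, constants depend only on $b$.

Let $\mathbf a^0$ be the exact solution of (22) with datum $(1,0,0)$. Gronwall's inequality first gives $|\mathbf a|+\rho\le C$, and then
$$\rho\le\epsilon_0+C\lambda^{-1/2},\qquad|\mathbf a-\mathbf a^0|\le C(\epsilon_0+\lambda^{-1/2}).$$

The solution $\mathbf a^0$ is explicit. On $[0,\frac12]$, where $b$ is real, $\psi_1=1$ and $a_\pm=i\int_0^rb$. So $a_\pm(\frac12)=3i$. On $[\frac12,1]$ write $b=i\beta$. Then
$$(a_++a_-)'=0,\qquad\psi_1'=-\beta(a_++a_-)=-6i\beta.$$
The first component of $\mathbf a^0(1)$ is therefore $1-18i$.

Choose $\epsilon_0$ small and then $k$ large. The true solution satisfies $|\psi_1(1)|\ge16$ and $\rho\le2\epsilon_0$. Hence
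$$\mathcal N(\psi(1))\le2\epsilon_08^k\le\epsilon_08^{k-1}|\psi_1(1)|,$$
so $\psi(1)\in\mathcal C_{k-1}$. The bound in $\mathcal B$ follows from $|\mathbf a|+\rho\le C$. ∎

### Step 4. A solution emerging from zero

For $j\ge k_0$, start (18) at $t=1/(j+1)$ from $e^{ix}\in\mathcal C_j$. Multiply the solution by a constant so that its coefficient $\psi_1$ equals $1$ at $t=1/k_0$. Call the result $\psi^{(j)}$. Iterating Lemma 8 gives
$$\sup_{I_k}\|\psi^{(j)}\|_{\mathcal B}\le C8^k16^{k_0-k}=C'2^{-k},\qquad k_0\le k\le j.$$

By (21), each Fourier coefficient is Lipschitz on each $I_k$, uniformly in $j$. A diagonal subsequence converges coefficientwise, uniformly on each $I_k$. The limit $\psi$ solves (21) on every $I_k$ and has $\psi_1(1/k_0)=1$. By Fatou's lemma it obeys the same bound. By (21) it is then continuously differentiable in $\mathcal B$ for $t>0$.

Set $\psi(0)=0$, and extend $\psi$ as a constant for $t\ge1/k_0$. Then $\psi\in C([0,T];C^3)$. Consequently $W\in C([0,T];C^2)$, $W(0)=0$ and $W\not\equiv0$.

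By (20), the fields in (19) have the regularity stated in Theorem 3. They solve (1) for $t>0$ and tend to zero as $t\to0$. Since $U^+-U^-=2W\not\equiv0$, the theorem follows. ∎
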